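\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\kb}{\mathbf k}
\newcommand{\ab}{\mathbf a}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\CG}{\mathfrak c_\gamma}
\newcommand{\Xg}{X_\gamma}
\newcommand{\Zg}{Z_\gamma}
\newcommand{\tg}{t_\gamma}
\newcommand{\lga}{|\log\gamma|}
\newcommand{\Cl}[1]{\mathcal C^{#1}_{\mathrm{loc}}}
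\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Convergence of Glauber dynamics on Ising-like Kac models\\ to $P(\Phi)_2$ in the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mourrat and Weber, Shen and Weber, and Iberti proved that the Glauber dynamics of suitable two-dimensional Kac models converge near criticality to the dynamical $\Phi^{2n}_2$ equation. Their theorems concern a torus of fixed macroscopic size, isotropic spins, and initial data of regularity close to zero.

We remove these three restrictions. We prove convergence on $\Z^2$, and on tori of any size, to the stochastic quantization equation of an arbitrary polynomial potential on $\R^m$ of degree $2n$ with positive leading part. Every such potential arises from a model with finitely many spin states. The initial data need to converge only locally, in $\mathcal C^{-\nu}$ with $\nu<2/(2n-1)$, and this range is optimal.
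\end{abstract}

\section{Introduction}

Singular stochastic PDEs are expected to describe the fluctuations of many lattice systems near a critical point, and pathwise solution theories have made it possible to prove this in a number of cases. For the two-dimensional stochastic quantization equations such a theory is due to Da Prato and Debussche \cite{DPD}, and regularity structures \cite{Hai} cover general subcritical equations. These theories apply on compact domains and for short times. Infinite volume requires a priori bounds that use the sign of the nonlinearity. For $\Phi^4_2$ these were obtained in weighted spaces by Mourrat and Weber \cite{MWplane}; see also \cite{GH,BDW}.

The basic microscopic example is the Glauber dynamic of the Ising--Kac model. It was shown to converge to $\Phi^4_1$ in \cite{BPRS,FR}, to $\Phi^4_2$ by Mourrat and Weber \cite{MW}, and to $\Phi^4_3$ by Grazieschi, Matetski and Weber \cite{GMW}. Shen and Weber \cite{SW} obtained $\Phi^6_2$ from the Kac--Blume--Capel model. The closest work to ours is that of Iberti \cite{Ib}. He reached the $O(m)$-symmetric $\Phi^{2n}_2$ equation for every $n$ by tuning an isotropic reference measure on $\R^m$, and he constructed such measures for leading coefficients that are small in absolute value. Hairer and Iberti \cite{HI} deduced from \cite{MW} the convergence of the Ising--Kac Gibbs measures.

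In dimensions two and three, all these theorems are set on a torus of fixed macroscopic size. We know of no corresponding result for the dynamic on $\Z^2$, even for Ising spins. The existing proofs stop the process when a global norm becomes large, and then use the continuity of the solution map. On $\Z^2$ that stopping time is zero, and weighted norms are not preserved by the nonlinearity.

Let $V$ be a polynomial on $\R^m$ of degree $2n\ge4$ whose leading homogeneous part is positive away from the origin. We prove that the fluctuation field of a suitably tuned Kac model converges to the solution of
\begin{equation}\label{e:spde}
\partial_tX=\Delta X\,-:\!\nabla V(X)\!:+\sqrt2\,\xi .
\end{equation}
Theorem~\ref{t:main} improves the main theorem of \cite{Ib} in three respects.
\begin{itemize}
\item \emph{Volume.} The lattice may be $\Z^2$, or a torus whose macroscopic size diverges at any speed. The limit then lives on $\R^2$, where we prove existence and uniqueness with no growth condition on the datum or on the solution.
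\item \emph{Potential.} No symmetry and no rate of convergence of the coefficients are assumed. Every $V$ as above is obtained from a model with $(2n+1)^m$ spin states (Proposition~\ref{p:measure}).
\item \emph{Initial data.} We allow every regularity $-\nu>-2/(2n-1)$. The conclusion is false at the endpoint (Proposition~\ref{p:sharp}).
\end{itemize}
Far from the origin we ask that the initial magnetization lie in a ball on which the mean-field map decreases the norm. This is no restriction for the Ising and $m$-vector models, or for the models of Proposition~\ref{p:measure}. For these we also prove tightness at positive times from arbitrary initial configurations, and hence tightness of all infinite-volume Gibbs states (Theorem~\ref{t:infinity}).

The proof replaces the stopping time by a pointwise comparison principle for the spin system. This bounds the field up to arbitrarily small powers of the Kac parameter $\ga$, uniformly in the volume. The bound is crude, but it shows that after a time $\ga^{1/5}$ the Da Prato--Debussche remainder is close to a solution of the \emph{continuum} equation with a small extra forcing. The rest is local PDE theory.

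Several ideas are borrowed. The martingale approach to discrete Wick powers is from \cite{MW}, and its vector-valued form is from \cite{Ib}. Space-time local a priori bounds for $\Phi^4$ are due to Moinat and Weber \cite{MoW}, and we prove ours by the rescaling method of \cite{PQS} and of Chevyrev and Gubinelli \cite{CG}. That superlinear damping can replace conditions at infinity goes back to Brezis \cite{Br}. The counterexample adapts the norm inflation mechanism of Chevyrev, Oh and Wang \cite{COW}.

Section~\ref{s:model} introduces the models and states the results. Sections~\ref{s:linear} and~\ref{s:tight} treat the linearized process, the comparison principle and the Wick powers. Section~\ref{s:nonlinear} deals with the nonlinear dynamic. Kernel estimates are proved in the appendix.

\section{Models and main theorem}\label{s:model}

Fix integers $m\ge1$ and $n\ge2$, and put
\[
q=2n-1,\qquad b=\frac2{q-1}=\frac1{n-1}.
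\]
All statements are for small $\ga>0$, and the constants $c,C>0$ do not depend on $\ga$. We write $B_R=B(0,R)$ for open balls in $\R^2$.

Let $N=N_\ga\in\N\cup\{\infty\}$ and $\Lambda=\Z^2/N\Z^2$, with $\Lambda=\Z^2$ if $N=\infty$. Functions on a torus are identified with periodic functions. Let $\mathfrak K\ge0$ be an even Lipschitz function supported in $B_3$, with $\int\mathfrak K=1$ and $\int\mathfrak K(x)x_ix_j\,dx=2\delta_{ij}$. Set $\kappa_\ga(0)=0$ and, for $\sigma\in(\R^m)^\Lambda$,
\[
\kappa_\ga(k)=\frac{\mathfrak K(\ga k)}{\sum_{j\ne0}\mathfrak K(\ga j)}\quad(k\neq0),\qquad
h_\ga(k,\sigma)=\sum_{j\in\Z^2}\kappa_\ga(j)\sigma_{k+j}.
\]
Given a reference probability measure $\nu_\ga$ on $\R^m$, define
\[
p^h(d\eta)=\frac{e^{h\cdot\eta}\nu_\ga(d\eta)}{\int e^{h\cdot\eta'}\nu_\ga(d\eta')},\qquad
\Phi(h)=\int\eta\,p^h(d\eta).
\]
An inverse temperature $\beta$ is absorbed into $\nu_\ga$ by multiplying the spins by $\sqrt\beta$. Under a Gibbs state, the conditional law of $\sigma_k$ given the other spins is $p^{h_\ga(k,\sigma)}$.

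In the Glauber dynamic, the sites carry independent Poisson clocks of rate one. At a ring at $k$, the spin $\sigma_k$ is resampled from $p^{h_\ga(k,\sigma)}$, using an independent uniform variable attached to the ring. Call a sequence of rings a \emph{chain} if its times increase and consecutive sites are within distance $3/\ga$. The expected number of chains of length $J$ that end at a given site before time $t$ is at most
\begin{equation}\label{e:chains}
(C\ga^{-2}t)^J/J!\,.
\end{equation}
Thus $\sigma_k(t)$ depends on finitely many rings, and the dynamic is defined for every initial configuration. It leaves all Gibbs states invariant.

\subsection{Rescaling}

The macroscopic mesh $\eps$ and interaction range $\ell$ are
\[
\eps=\vartheta\ga^n,\qquad \ell=\eps/\ga=\vartheta\ga^{n-1},
\]
where $\vartheta$ stays in a compact subset of $(0,\infty)$. We assume $L_\ga:=\eps N\to L\in(0,\infty]$. We write $\T_L=\R^2/L\Z^2$ and $\T_\infty=\R^2$.

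From now on the clocks have rate $\ell^{-2}$. A \emph{step function} is a function on $\R^2$ that is constant on each cell $\epsilon k+[-\eps/2,\eps/2)^2$. The fluctuation field is the step function given by
\[
\Xg(t,\eps k)=\ga^{-1}h_\ga(k,\sigma(t)).
\]
For functions on $\R^2$ let
\[
Kf(x)=\sum_k\kappa_\ga(k)f(x+\eps k),\qquad \Delta_\ga=\ell^{-2}(K-1),\qquad P^\ga_t=e^{t\Delta_\ga},\qquad P_t=e^{t\Delta}.
\]
We also write $P_t(x)$ for the heat kernel. On step functions, $P^\ga_tK$ has a symmetric kernel $G_t(x,y)$ that is a step function in each variable.

\subsection{Hermite polynomials and renormalization}

Let $\Delta_X$ be the Laplacian of $\R^m$. For $\kb\in\N^m$ put $H_\kb(x,c)=e^{-c\Delta_X/2}x^\kb$. Taylor's formula gives, for every polynomial $f$,
\begin{equation}\label{e:hermite}
f(v+z)=\sum_\kb\frac1{\kb!}\big(\partial^\kb e^{c\Delta_X/2}f\big)(v)\,H_\kb(z,c).
\end{equation}
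Let $\tilde\pp_\ga$ be the Taylor polynomial of degree $q$ at $0$ of $X\mapsto\ell^{-2}(\ga^{-1}\Phi(\ga X)-X)$. Define
\[
\CG=2\int_0^1\|G_s(0,\cdot)\|^2_{L^2(\R^2)}\,ds,\qquad \pp_\ga=e^{\CG\Delta_X/2}\,\tilde\pp_\ga .
\]
By \eqref{e:A1}, $\CG\le C\lga$. The polynomials $\pp_\ga$ and $\tilde\pp_\ga$ have the same homogeneous part of degree $q$, which we call $\ff_\ga$.

\subsection{Assumptions on $\nu_\ga$ and on the initial condition}

\begin{assumption}\leavevmode
\begin{itemize}
\item[(M0)] $\sup_\ga\int e^{a|\eta|}\nu_\ga(d\eta)<\infty$ for every $a>0$.
\item[(M1)] The coefficients of $\pp_\ga$ converge to those of a polynomial $\pp$.
\item[(M2)] The homogeneous part $\ff$ of degree $q$ of $\pp$ satisfies $x\cdot\ff(x)<0$ for $x\ne0$.
\end{itemize}
\end{assumption}

Since $\Phi$ is a gradient, $\pp=-\nabla V$ for a polynomial $V$. By Euler's identity, (M2) says that the leading part $V_{2n}$ is positive away from $0$.

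Put $\Psi(h)=\Phi(h)-h$ and $\varrho=\ga\lga$. The coefficients of degree $j$ of $\tilde\pp_\ga$ are $O(\lga^{q-j})$, and (M0) controls the Taylor remainder. So, for $h$ in a bounded set,
\begin{equation}\label{e:Psi}
\Psi(h)=\vartheta^2\ff_\ga(h)+O\big(|h|^{q+1}+\varrho(|h|+\varrho)^{q-1}\big),\qquad
|D\Psi(h)|\le C(|h|+\varrho)^{q-1}.
\end{equation}
By (M2) and Young's inequality, for $h$ in a fixed neighbourhood of $0$,
\begin{equation}\label{e:contract}
|\Phi(h)|\le|h|-c|h|^q+C\varrho^q .
\end{equation}
Define
\[
r_*=\sup\Big\{r>0:\ \limsup_{\ga\to0}\sup_{r'\le|h|\le r}\frac{|\Phi(h)|}{|h|}<1\ \text{ for all }r'\in(0,r)\Big\}.
\]
Then $r_*\in(0,\infty]$, and for every $r<r_*$ the bound \eqref{e:contract} holds on $\{|h|\le r\}$, with constants depending on $r$.

Let $\nu\in(0,1)$ and let $U\subset\R^2$ be open. We define $\|f\|_{-\nu;U}$ as the supremum of $\lambda^\nu|\ang{f,\varphi}|$ over $\lambda\in(0,1]$ and over $\varphi\in C^\infty_c(U)$ supported in a ball of radius $\lambda$ with $\|\varphi\|_{L^\infty}+\lambda\|\nabla\varphi\|_{L^\infty}\le\lambda^{-2}$. We omit $U$ when $U=\R^2$. The space $\Cl{-\nu}$ is the closure of the smooth functions under the seminorms $\|\cdot\|_{-\nu;B_R}$. It is a separable Fr\'echet space. Sets that are bounded in $\Cl{-\nu'}$ for some $\nu'<\nu$ are relatively compact in it.

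\begin{assumption}\leavevmode
\begin{itemize}
\item[(I1)] $\Xg(0)\to X^0$ in law in $\Cl{-\nu}$, and $\ell^{2/q}\sup_{B_R}|\Xg(0)|\to0$ in probability for every $R$.
\item[(I2)] $\sup_\ga\sup_k\E|\sigma_k(0)|^p<\infty$ for every $p$.
\item[(I3)] For some $r_0\in(0,r_*)$, with probability tending to one, $|h_\ga(k,\sigma(0))|\le r_0$ for all $|k|\le\ga^{-3n}$.
\end{itemize}
\end{assumption}

\begin{remark}\label{r:assumptions}
Step functions satisfy $\sup_{B_R}|f|\le C\eps^{-\nu}\|f\|_{-\nu;B_{R+1}}$. So the second half of (I1) follows from the first when $\nu<2(n-1)/(nq)$. If $L<\infty$, then (I3) follows from (I1), because $\ga\ell^{-2/q}\to0$. If the spins are bounded and $r_*=\infty$, then (I2) and (I3) always hold.

The setting of \cite{Ib} is that of $L=2$, isotropic $\nu_\ga$, small $\nu$ and a polynomial rate in (M1). The remaining differences are conventions: \cite{Ib} interpolates by trigonometric polynomials, and its renormalization constant differs from $\CG$ by a convergent term.
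\end{remark}

\subsection{Existence of a reference measure}

We perturb a product of Gauss--Hermite quadrature measures. The use of such measures to produce multicritical mean-field points goes back to Ellis and Newman \cite{EN}. No smallness of $V$ is needed, because $\vartheta$ is at our disposal.

\begin{proposition}\label{p:measure}
There is a set $S\subset\R^m$ of $(2n+1)^m$ points with the following property. Let $V$ be a polynomial of degree $2n$ with $V_{2n}>0$ away from $0$. For every sufficiently small constant $\vartheta$ there are probability measures $\nu_\ga$ on $S$ with $\pp_\ga=-\nabla V$ and $r_*=\infty$.
\end{proposition}

\begin{proof}
On $\R^{2n+1}$, with basis $e_0,\dots,e_{2n}$, let $ae_j=\sqrt j\,e_{j-1}$ and $J=a+a^*$. The vector $e_0$ is cyclic for $J$, so its spectral measure $\mu$ has $2n+1$ atoms. The moments $\mu_k=\ang{e_0,J^ke_0}$ vanish for odd $k$. We have $[a,J]=1-(2n+1)\Pi$, where $\Pi$ projects onto $e_{2n}$. Since $ae_0=0$,
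\[
\mu_{k+1}=\ang{e_0,aJ^ke_0}=k\mu_{k-1}-(2n+1)\sum_{i=0}^{k-1}\ang{e_0,J^i\Pi J^{k-1-i}e_0}.
\]
The sum is nonnegative, and it vanishes for $k\le4n$. Hence $\mu$ has the standard Gaussian moments up to order $4n+1$, and $\mu_{k+1}\le k\mu_{k-1}$ for all $k$. The inequality is strict for some $k$, because $\mu$ is not Gaussian. Comparing power series, the Laplace transform $\phi$ of $\mu$ satisfies $0<\phi'(s)<s\phi(s)$ for $s>0$. The map $\Phi^0$ associated with $\nu^0=\mu^{\otimes m}$ therefore satisfies
\[
|\Phi^0(h)|<|h|\quad(h\ne0),\qquad \Phi^0(h)=h+O(|h|^{2n}).
\]

Let $S$ be the support of $\nu^0$. No nonzero polynomial of degree at most $2n$ vanishes on $S$. So the moments of order at most $2n$ of $(1+g)\nu^0$ can be prescribed freely, by a unique polynomial $g$ of degree at most $2n$. Put $\tilde V_\ga=e^{-\CG\Delta_X/2}V$. The identity $\pp_\ga=-\nabla V$ means that
\[
\log\int e^{h\cdot\eta}\nu_\ga(d\eta)=\tfrac12|h|^2-\vartheta^2\ga^{2n}\big(\tilde V_\ga(h/\ga)-\tilde V_\ga(0)\big)+O(|h|^{2n+1}).
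\]
This prescribes exactly these moments, and so determines $\nu_\ga=(1+g_\ga)\nu^0$. The polynomial on the right tends to $\frac12|h|^2-\vartheta^2V_{2n}(h)$. Hence $g_\ga\to g=O(\vartheta^2)$, and $\nu_\ga$ is a probability measure if $\vartheta$ and then $\ga$ are small.

On bounded sets, $\Phi$ converges uniformly to $\bar\Phi=\Phi^0-\vartheta^2\nabla V_{2n}+O(\vartheta^2|h|^{2n})$. For $|h|\le1$ this gives
\[
|\bar\Phi(h)|^2\le|h|^2-4n\vartheta^2V_{2n}(h)+C\vartheta^2|h|^{2n+1}.
\]
So $|\bar\Phi(h)|<|h|$ on a punctured ball that does not depend on $\vartheta$. For small $\vartheta$, compactness extends this to $0<|h|\le1+\max_S|\eta|$. For larger $h$ we use $|\Phi|\le\max_S|\eta|$. Thus $r_*=\infty$.
\end{proof}

\subsection{Truncation of the dynamic}

In place of a stopping time we use a local truncation. Fix $r_1\in(r_0,r_*)$, and let $\pi_i$ be the projection of $\R^m$ onto the closed ball of radius $r_i$. The \emph{truncated dynamic} $\tilde\sigma$ has the same initial configuration, clocks and uniform variables as $\sigma$. At a ring $(k,t)$ it resamples from $p^{\pi_1\tilde h(k,t-)}$, where
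\[
\tilde h(k,t)=h_\ga(k,\tilde\sigma(t))-e^{-t/\ell^2}\big(h_\ga(k,\sigma(0))-\pi_0h_\ga(k,\sigma(0))\big).
\]
Its field is the step function $\tilde X_\ga(t,\eps k)=\ga^{-1}\tilde h(k,t)$. The correction term makes $|\tilde X_\ga(0)|\le r_0/\ga$ everywhere, without changing the form of the evolution equation. Corollary~\ref{c:crude} shows that, with probability tending to one, $\tilde X_\ga=\Xg$ on any given compact set.

\subsection{Limiting SPDE}

Let $\xi$ be an $\R^m$-valued space-time white noise on $\T_L$, and let $\partial_tZ=\Delta Z+\sqrt2\,\xi$ with $Z(0)=0$. Put
\[
A(t)=\frac{\log t}{4\pi}+2\int_0^t\sum_{j\in\Z^2\setminus\{0\}}P_{2s}(Lj)\,ds,
\]
where the sum is absent if $L=\infty$. The components of $P_\tau Z(t-\tau)$ have variance $A(t)-A(\tau)$. The usual Wick powers of $Z$ are the limits
\[
Z^{:\kb:}(t)=\lim_{\tau\to0}H_\kb\big(P_\tau Z(t-\tau),A(t)-A(\tau)\big)
\]
in the sense of random distributions. Following \cite{DPD}, we say that $X$ solves \eqref{e:spde} from $X^0$ if $X=Z+v$, where $v$ has datum $X^0$ and solves
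\begin{equation}\label{e:remainder}
\partial_tv=\Delta v+\sum_{|\kb|\le q}\frac1{\kb!}\big(\partial^\kb e^{A(t)\Delta_X/2}\pp\big)(v)\,Z^{:\kb:}.
\end{equation}
Collecting the powers of $v$, this takes the form
\begin{equation}\label{e:E}
\partial_tv=\Delta v+\ff(v)+\sum_{|\ab|<q}v^\ab\zeta_\ab ,
\end{equation}
with $\R^m$-valued distributions $\zeta_\ab(t)$ that act on $C^1$ test functions.

We make the notion of solution precise. A \emph{solution} of \eqref{e:E} is a function $v$ such that $v$ and $\nabla v$ are continuous and \eqref{e:E} holds in distributions. Put
\[
|g|_{s,U}=\sup_U\big(|g|+\sqrt s\,|\nabla g|\big),\qquad [v]_{T,U}=\sup_{0<s\le T}s^{\nu/2}|v(s)|_{s,U}.
\]
A solution on $(0,T]\times U$ has \emph{datum} $v_0$ if $v(t)\to v_0$ in distributions as $t\to0$ and $[v]_{T,B}<\infty$ for all relatively compact balls $B$ in $U$. Nothing is required at infinity.

\begin{theorem}\label{t:main}
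Let $L\in(0,\infty]$ and $0<\nu<2/(2n-1)$. Assume (M0)--(M2) and (I1)--(I3), and take $X^0$ independent of $\xi$. Then \eqref{e:spde} has almost surely a unique solution $X$ from $X^0$, and $X\in C(\R_+;\Cl{-\nu})$. For every $T>0$, the process $\Xg$ converges in law to $X$ in $\mathcal D([0,T];\Cl{-\nu})$.
\end{theorem}

The range of $\nu$ cannot be enlarged, for any of the models.

\begin{proposition}\label{p:sharp}
Let $\Lambda=\Z^2$ and assume (M0)--(M2). There are initial conditions that satisfy (I1)--(I3) with $\nu=2/(2n-1)$ and $X^0=0$, and have the following property. Along a subsequence, $\Xg$ converges in law on every interval $[\tau,T]$ with $\tau>0$ to the solution of \eqref{e:spde} started from a nonzero constant.
\end{proposition}

\begin{theorem}\label{t:infinity}
Assume (M0)--(M2), that the spins take values in a fixed bounded set, and that $r_*=\infty$. Let $0<\nu<2/(2n-1)$ and $t>0$. For arbitrary initial laws, $\Xg(t)$ is tight in $\Cl{-\nu}$ as $\ga\to0$. Along any sequence for which $\Xg(t)$ converges in law, $\Xg(t+\cdot)$ converges to the solution of \eqref{e:spde} started from the limit.

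In particular, the laws of the field under any family of Gibbs states are tight, and every limit point is invariant for \eqref{e:spde}.
\end{theorem}

These three results are proved in Section~\ref{s:nonlinear}. We do not claim that (I3) is optimal when $r_*<\infty$. Nor do we determine which invariant measure is selected when there are several.

\begin{corollary}
Let $\Lambda=\Z^2$, $n=2$, $\vartheta=1$ and $a\in\R$. Consider the $m$-vector model, in which the spins are uniformly distributed on the sphere of radius $\sqrt{m\beta}$, with $\beta=1+\ga^2(\CG+a)$. For $m=1$ this is the Ising--Kac model. If (I1) holds with some $\nu<2/3$, then $\Xg$ converges to the solution on $\R^2$ of
\[
\partial_tX=\Delta X+aX-\frac1{m+2}:\!|X|^2X\!:+\sqrt2\,\xi .
\]
Theorem~\ref{t:infinity} also applies to this model.
\end{corollary}

\begin{proof}
We have $\Phi(h)=\beta h-\frac{\beta^2}{m+2}|h|^2h+O(|h|^5)$ and $\Delta_X(|X|^2X)=2(m+2)X$. This gives (M1) and (M2). For $\beta=1$ and odd $k$, the moments of one coordinate satisfy $\mu_{k+1}=\frac{mk}{m+k-1}\mu_{k-1}\le k\mu_{k-1}$, strictly if $k\ge3$. As in the proof of Proposition~\ref{p:measure}, it follows that $r_*=\infty$.
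\end{proof}

\section{The linearized process}\label{s:linear}

From now on we assume (M0)--(M2), (I2) and (I3), and we fix $T\ge1$. We work with the truncated dynamic and drop the tildes.

We write $\|\cdot\|_p$ for the $L^p$ norm on the probability space. The notation $Y\preceq a$ means that $\|Y\|_p\le C_{p,\kappa}\ga^{-\kappa}a$ for all $p<\infty$ and $\kappa>0$, uniformly in the space and time parameters. By summing $p$-th moments, this relation is preserved under maxima over polynomially many (in $\ga^{-1}$) variables. In the same way, for a random step function $Y$,
\begin{equation}\label{e:union}
Y(y)\preceq a\ \text{ uniformly in }y\quad\Longrightarrow\quad\sup_y\frac{|Y(y)|}{1+|x-y|}\preceq a .
\end{equation}

\subsection{Bounds on the linear process}

Let $\bar G_t$ be the periodization of $G_t$ on $\T_{L_\ga}$, and let $d$ be the distance on $\T_{L_\ga}$. For $k\in\Lambda$ put
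\[
g_t(x,k)=\ga^{-1}\eps^2\bar G_t(x,\eps k),\qquad
\Gamma_\tau(x,y)=\ell^{-2}\int_0^\tau\sum_kg_s(x,k)g_s(y,k)\,ds .
\]
Note that $\ell^{-2}\sum_kg_s(x,k)g_s(y,k)=\int_{\T_{L_\ga}}\bar G_s(x,z)\bar G_s(y,z)\,dz$. By \eqref{e:A1}, both this integral and $\bar G_s(x,y)$ are at most $C(s+\ell^2)^{-1}e^{-cd(x,y)/\sqrt{s+\ell^2}}$. So, for $t,\tau\le T$ and $\kappa\in(0,1)$,
\begin{equation}\label{e:Gamma}
0\le g_t\le C\ga,\qquad \Gamma_\tau(x,y)\le C\min\big(\lga,\ \tau^{\kappa/2}d(x,y)^{-\kappa}\big).
\end{equation}
For $\lambda\in(0,1]$, we call $\varphi$ a \emph{$\lambda$-bump} if $\|\varphi\|_{L^1(\R^2)}\le1$ and the periodization of $|\varphi|$ is at most $\lambda^{-2}$. In that case, for $0\le a\le1$,
\begin{equation}\label{e:bump}
\iint|\varphi(x)\varphi(y)|\,d(x,y)^{-a}\,dx\,dy\le C\lambda^{-a}.
\end{equation}

The processes
\[
M_k(t)=\sigma_k(t)-\sigma_k(0)-\ell^{-2}\int_0^t\big(\Phi(\pi_1h(k,s))-\sigma_k(s)\big)ds
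\]
are martingales without common jumps. Their brackets are $d\ang{M_k}=\ell^{-2}Q_k\,dt$, where
\[
Q_k(s)=\int(\eta-\sigma_k(s))^{\otimes2}\,p^{\pi_1h(k,s)}(d\eta).
\]
The field satisfies
\begin{equation}\label{e:Xeq}
d\Xg=\big(\Delta_\ga\Xg+KF_\ga(\Xg)\big)dt+\sum_kg_0(\cdot,k)\,dM_k,\qquad
F_\ga(X)=\frac{\ga^{-1}\Phi(\pi_1(\ga X))-X}{\ell^2}.
\end{equation}
For all $X\in\R^m$,
\begin{equation}\label{e:F}
|F_\ga(X)|\le C(|X|+\lga)^q,\qquad|F_\ga(X)-\tilde\pp_\ga(X)|\le C\ga|X|^{q+1}.
\end{equation}
For $|X|\le r_1/\ga$ this is Taylor's formula. For larger $X$, both $F_\ga(X)$ and $\tilde\pp_\ga(X)$ are $O(|X|^q)$.

The linearized process is
\[
\Zg(t,x)=\sum_k\int_0^tg_{t-s}(x,k)\,dM_k(s).
\]
It starts from zero and solves \eqref{e:Xeq} without the term $KF_\ga$.

\begin{lemma}\label{l:BDG}
Let $f(s,k,\eta)$ be predictable, with $|f|\le\phi(s,k)(1+|\eta|+|\sigma_k(s-)|)^3$. Let $\mathcal M$ be the compensated sum of $f(s,k,\sigma_k(s))$ over the rings $(k,s)$. For $p\ge2$,
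\[
\Big\|\sup_{t\le T}|\mathcal M(t)|\Big\|_p\le C\sum_{j\in\{2,p\}}\Big(\ell^{-2}\int_0^T\sum_k\|\phi(s,k)\|_{2p}^j\,ds\Big)^{1/j}.
\]
\end{lemma}

\begin{proof}
Each spin either has its initial value or was sampled from some $p^h$ with $|h|\le r_1$. By (I2) and (M0), all moments of $\sigma_k(s)$ are bounded uniformly. We use the Burkholder--Davis--Gundy inequality in the form $\E\sup|\mathcal M|^p\le C\E\ang{\mathcal M}_T^{p/2}+C\E\sum_s|\Delta_s\mathcal M|^p$, see \cite{LLP}. Minkowski's inequality for the bracket, and the Cauchy--Schwarz inequality to separate $\phi$ from the spin, give the claim.
\end{proof}

To pass from test functions to norms we use the wavelet characterization of $\mathcal C^{-\kappa}$ for $\kappa\in(0,1)$, see \cite[Prop.~3.20]{Hai}. There are finitely many compactly supported $C^2$ functions $\psi$ such that
\begin{equation}\label{e:wavelet}
\|f\|_{-\kappa;B_R}\le C\max_\psi\sup_{j\ge0}\ \sup_{x\in2^{-j}\Z^2\cap B_{R+C}}2^{-j\kappa}\big|\ang{f,4^j\psi(2^j(\cdot-x))}\big| .
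\end{equation}

\begin{lemma}\label{l:Z}
Let $\kappa\in(0,1)$, $p\ge2$ and $R\ge1$. For every $\lambda$-bump $\varphi$ and $t\le T$ we have $\|\ang{\Zg(t),\varphi}\|_p\le C\lambda^{-\kappa}$. Moreover,
\[
\sup_{t\le T}|\Zg(t,x)|\preceq1,\qquad\E\sup_{t\le T}\|\Zg(t)\|^p_{-\kappa;B_R}\le CR^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{l:BDG}, \eqref{e:Gamma} and \eqref{e:bump}. Suppose that $\lambda^2\Delta_\ga\varphi$ is also a $\lambda$-bump. We have
\begin{equation}\label{e:Zweak}
d\ang{\Zg,\varphi}=\ang{\Zg,\Delta_\ga\varphi}\,dt+\sum_k\ang{g_0(\cdot,k),\varphi}\,dM_k,
\end{equation}
and $\ell^{-2}\sum_k\ang{g_0(\cdot,k),\varphi}^2\le\lambda^{-2}$. On a time interval of length $\lambda^2$, the supremum of the increment of each term therefore has $L^p$ norm at most $C\lambda^{-\kappa}$. Summing $p$-th powers over the intervals,
\[
\Big\|\sup_{t\le T}|\ang{\Zg(t),\varphi}|\Big\|_p\le C\lambda^{-\kappa-2/p},
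\]
where $\kappa$ and $1/p$ are arbitrarily small. The pointwise bound follows by taking for $\varphi$ the normalized indicator of a cell, with $\lambda=\eps$. The last bound follows by taking the functions in \eqref{e:wavelet} and summing $p$-th moments.
\end{proof}

\subsection{A comparison principle}

\begin{lemma}\label{l:comparison}
There are $c,C>0$ with the following property. Let $Y^0$ be a bounded step function, and put $W(t)=\Zg(t)+P^\ga_tY^0$ and $u=\Xg-W$. Let $y'=-cy^q$ with $0\le y(0)\le r_0/\ga$. Then, everywhere on $[0,T]\times\R^2$,
\[
|u(t)|\le y(t)+P^\ga_t\big(|u(0)|-y(0)\big)_++C\int_0^tP^\ga_{t-s}K\big(|W(s)|+\lga\big)^q\,ds .
\]
\end{lemma}

\begin{proof}
Fix $r_2\in(r_1,r_*)$. Let $\psi(s)=s-c_1s^q$, with $c_1>0$ so small that $\psi$ is nondecreasing on $[0,r_2]$. We claim that, after decreasing $c_1$ if necessary, for all $a,z\in\R^m$ and $s\in[0,r_0]$,
\begin{equation}\label{e:pointwise}
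|\Phi(\pi_1(a+z))-z|\le\psi(s)+(|a|-s)_++C(|z|+\varrho)^q .
\end{equation}
If $|z|\ge\min(r_1,r_2-r_1)$, the left side is at most $C+|z|\le C'|z|^q$. Otherwise put $a'=\pi_1(a+z)-z$. Since $\pi_1$ is $1$-Lipschitz and fixes $z$, we have $|a'|\le\min(|a|,r_2)$. By \eqref{e:Psi}, \eqref{e:contract} and Young's inequality,
\[
|\Phi(a'+z)-z|=|\Phi(a')+\Psi(a'+z)-\Psi(a')|\le\psi(|a'|)+C(|z|+\varrho)^q .
\]
As $\psi$ is nondecreasing and $1$-Lipschitz on $[0,r_2]$, we have $\psi(|a'|)\le\psi(s)+(|a|-s)_+$. This proves \eqref{e:pointwise}.

Divide \eqref{e:pointwise} by $\ga$ and use $\ga^{q-1}=\ell^2/\vartheta^2$. We obtain
\[
|u+\ell^2F_\ga(u+W)|\le y-c\ell^2y^q+(|u|-y)_++C\ell^2(|W|+\lga)^q .
\]
The martingale terms cancel in $u$, and \eqref{e:Xeq} becomes
\[
\partial_tu=\ell^{-2}\big(K[u+\ell^2F_\ga(u+W)]-u\big).
\]
Since $K$ is an average, $U=(|u|-y)_+$ satisfies, for almost every $t$,
\[
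\partial_tU\le\ell^{-2}(KU-U)+CK(|W|+\lga)^q .
\]
By Lemma~\ref{l:Z} and \eqref{e:union}, $W$ grows at most linearly in space. So does $u$, because $u+\ell^2F_\ga(u+W)+W$ is bounded. We may therefore integrate the inequality against $e^{-(t-s)/\ell^2}$ and iterate, which gives the claim.
\end{proof}

\begin{corollary}\label{c:crude}
There is a random step function $\Xi$ with $\Xi(x)\preceq1$ such that, for $t\le T$,
\begin{equation}\label{e:crude}
|\Xg(t,x)|\le\min\big(r_0\ga^{-1},Ct^{-b/2}\big)+\Xi(x).
\end{equation}
For every $R$, the fields of the truncated and of the original dynamic agree on $[0,T]\times B_R$ with probability tending to one.
\end{corollary}

\begin{proof}
For \eqref{e:crude}, take $Y^0=0$ and $y(0)=r_0/\ga$ in Lemma~\ref{l:comparison}, and use Lemma~\ref{l:Z} and \eqref{e:union}.

It follows that, with probability tending to one, $|h(k,t)|\le r_1$ for all $t\le T$ and $|k|\le\ga^{-3n}$. Suppose that this event and the event in (I3) both occur. Then neither truncation acts at these sites. Call a ring \emph{bad} if the two dynamics use different fields at it. A bad ring at a site $|k|\le\ga^{-3n}$ must be preceded by a bad ring within distance $3/\ga$. So a disagreement of the spins at a site $|k|\le\ga^{-3n}/2$ produces a chain of length at least $c\ga^{1-3n}\ge c\ga^{-2n-1}$ ending at that site. Since $\ga^{-2}T\ell^{-2}\le C\ga^{-2n}$, the probability of this tends to zero by \eqref{e:chains}. Finally, $\eps\ga^{-3n}\to\infty$.
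\end{proof}

\section{Tightness and convergence for the linearized system}\label{s:tight}

\subsection{Wick powers of the rescaled field}

We first show that the brackets average to $2I$.

\begin{lemma}\label{l:LLN}
For deterministic $w\in\ell^1(\Lambda)$ and $0<s\le T$,
\[
\sum_kw_k\big(Q_k(s)-2I\big)\preceq\|w\|_{\ell^2}+\ga s^{-1/2}\|w\|_{\ell^1}.
\]
\end{lemma}

\begin{proof}
The measure $p^h$ has mean $\Phi(h)$ and covariance $I+D\Psi(h)$. By \eqref{e:Psi}, \eqref{e:crude} and $b\le1$, the mean of $p^{\pi_1h(k,s)}$ is $\preceq\ga s^{-1/2}$, and its second moment is $I+\mathcal E_k(s)$ with $\mathcal E_k(s)\preceq\ga s^{-1/2}$. Hence $Q_k(s)-I-\sigma_k(s)^{\otimes2}\preceq\ga s^{-1/2}$.

Let $M'_k$ be the martingale part of $\sigma_k^{\otimes2}$. Then
\[
\sigma_k(s)^{\otimes2}-I=e^{-s/\ell^2}\big(\sigma_k(0)^{\otimes2}-I\big)+\int_0^se^{-(s-u)/\ell^2}\big(\ell^{-2}\mathcal E_k(u)\,du+dM'_k(u)\big).
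\]
The initial term and the drift are $\preceq\ga s^{-1/2}$, since $\ell\le C\ga$. After summation against $w$, the martingale term is $\preceq\|w\|_{\ell^2}$ by Lemma~\ref{l:BDG}.
\end{proof}

Put
\[
\tg=\ga^{1/5},\qquad c_\ga(t)=2\Gamma_t(0,0),\qquad A_\ga(t)=c_\ga(t)-\CG,\qquad\Zg^{:\kb:}(t)=H_\kb(\Zg(t),c_\ga(t)).
\]
We have $c_\ga(t)=2\sum_j\int_0^t\int_{\R^2}G_s(0,z)G_s(L_\ga j,z)\,dz\,ds$, where only $j=0$ occurs if $L_\ga=\infty$. By \eqref{e:A1}, \eqref{e:A2} and dominated convergence, for $t\in(0,T]$,
\begin{equation}\label{e:Aga}
A_\ga(t)\to A(t),\qquad|A_\ga(t)|\le C(1+|\log t|).
\end{equation}
As in \cite{MW}, we fix $t$ and consider, for $s\le t$, the martingale
\[
R(s,x)=\sum_k\int_0^sg_{t-u}(x,k)\,dM_k(u)=P^\ga_{t-s}\Zg(s)(x).
\]
Let $\bar c(s)=c_\ga(t)-c_\ga(t-s)$ and $\mathcal H_\kb(s,x)=H_\kb(R(s,x),\bar c(s))$. For $\kb\ne0$ we have $\mathcal H_\kb(0)=0$ and $\mathcal H_\kb(t)=\Zg^{:\kb:}(t)$.

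\begin{proposition}\label{p:Wick}
Let $\kb\ne0$, $p\ge4$ and $\kappa>0$. For $t\in[\tg,T]$, $0\le s'\le s\le t$ and $\varphi\in L^1(\R^2)$,
\[
\|\ang{\mathcal H_\kb(s)-\mathcal H_\kb(s'),\varphi}\|_p^2\le C\iint|\varphi(x)\varphi(y)|\big(\Gamma_{t-s'}\Gamma_T^{|\kb|-1}\big)(x,y)\,dx\,dy+C\ga^{1-\kappa}\|\varphi\|_{L^1}^2 .
\]
\end{proposition}

\begin{proof}
Fix $x$. Lemma~\ref{l:BDG} and \eqref{e:Gamma} give $\sup_s|R(s,x)|\preceq1$. The same then holds for every polynomial in $R$ and $\bar c$. Since $\partial_cH_\kb=-\frac12\Delta_XH_\kb$, It\^o's formula reads
\begin{equation}\label{e:Ito}
\mathcal H_\kb(s,x)=\sum_{i=1}^mk_i\int_0^s\mathcal H_{\kb-e_i}(u-,x)\,dR^{(i)}(u,x)+E_1+E_2+E_3 .
\end{equation}
Here, with the Hessian evaluated at $(R(u-),\bar c(u))$,
\[
E_1=\frac12\int_0^sD^2H_\kb:d\big([R]-\ang R\big),\qquad E_2=\frac12\int_0^sD^2H_\kb:d\big(\ang R-\bar cI\big),
\]
and $|E_3|\le C(\sup|R|+\lga)^{|\kb|}\sum_u|\Delta_uR|^3$.

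The jump of $R$ at a ring $(k,u)$ is $g_{t-u}(x,k)\Delta_u\sigma_k$. So Lemma~\ref{l:BDG} and \eqref{e:Gamma} give $E_1\preceq\ga$. The compensator of $\sum_u|\Delta_uR|^3$ is $\preceq\ga$ by Minkowski's inequality, and the compensated sum is $\preceq\ga^2$ by Lemma~\ref{l:BDG}. Hence $E_3\preceq\ga$.

For $E_2$, note that $d(\ang R-\bar cI)=\sum_kw_k(Q_k(u)-2I)\,du$ with $w_k=\eps^2\bar G_{t-u}(x,\eps k)^2$. These weights satisfy $\|w\|_{\ell^1}\le C(t-u+\ell^2)^{-1}$ and $\|w\|_{\ell^2}\le C\ga(t-u+\ell^2)^{-1}$. By Lemma~\ref{l:LLN},
\[
E_2\preceq\ga\int_0^t(t-u+\ell^2)^{-1}u^{-1/2}\,du\preceq\ga t^{-1/2}\le\ga^{9/10}.
\]
So the three errors, integrated against $\varphi$, are covered by the last term of the claim.

Now integrate the stochastic integral in \eqref{e:Ito} against $\varphi$. We apply Lemma~\ref{l:BDG} with
\[
\phi(u,k)=\mathbf 1_{(s',s]}(u)\,\big|\ang{\mathcal H_{\kb-e_i}(u-),\varphi\,g_{t-u}(\cdot,k)}\big| .
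\]
We have $\phi\preceq\ang{|\varphi|,g_{t-u}(\cdot,k)}$. By Minkowski's inequality and \eqref{e:Gamma}, the term $j=p$ is $\preceq\ga^{1-2/p}\|\varphi\|_{L^1}\le\ga^{1/2}\|\varphi\|_{L^1}$.

For the term $j=2$ we use induction on $|\kb|$, with exponents $2p$ and $\kappa/2$ and test function $\varphi\,g_{t-u}(\cdot,k)$. If $|\kb|=1$ we use $\mathcal H_0=1$ instead. The square of this term is then at most
\[
C\iint|\varphi(x)\varphi(y)|\,\Gamma_{t-s'}(x,y)\big(\Gamma_T(x,y)^{|\kb|-1}+\ga^{1-\kappa/2}\big)\,dx\,dy .
\]
Since $\Gamma_T\le C\lga$, the claim follows.
\end{proof}

For the Gaussian process $Z$, the identity \eqref{e:Ito} holds with no error terms. The same proof gives the same bound, with the heat kernel in place of $G$ and without the last term.

\subsection{Convergence of the linearized dynamic}

\begin{theorem}\label{t:linear}
Let $\kappa\in(0,1)$, $p\ge2$ and $R\ge1$. Then
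\begin{equation}\label{e:Wickbound}
\sup_{\tg\le t\le T}\E\|\Zg^{:\kb:}(t)\|^p_{-\kappa;B_R}+\sup_{0<t\le T}\E\|Z^{:\kb:}(t)\|^p_{-\kappa;B_R}\le CR^2 .
\end{equation}
Moreover $\Zg\to Z$ in law in $\mathcal D([0,T];\Cl{-\kappa})$, jointly with $\ang{\Zg^{:\kb:},\psi}\to\ang{Z^{:\kb:},\psi}$ for all $\kb$ and all $\psi\in C_c^\infty((0,T)\times\R^2)$. If $\Xg(0)$ converges in law to $X^0$, this also holds jointly, and $Z$ is independent of $X^0$.
\end{theorem}

\begin{proof}
The bound \eqref{e:Wickbound} follows from Proposition~\ref{p:Wick} and its Gaussian version, together with \eqref{e:Gamma}, \eqref{e:bump} and \eqref{e:wavelet}.

We use the martingale central limit theorem \cite[Thm~7.1.4]{EK}. Consider square integrable martingales starting at zero. Suppose that their brackets are continuous and converge in probability to a continuous deterministic function, and that their largest jump tends to zero in $L^2$. Then they converge in Skorokhod space to the Gaussian martingale with that bracket.

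Take finitely many $t_i\le T$ and $\varphi_i\in C^\infty_c(\R^2)$, and consider the martingales
\[
s\mapsto\sum_k\int_0^{s\wedge t_i}\ang{g_{t_i-u}(\cdot,k),\varphi_i}\,dM_k(u).
\]
Their final values are $\ang{\Zg(t_i),\varphi_i}$. Their brackets have the form $\int\sum_kw_kQ_k\,du$, with $\|w\|_{\ell^1}\le C$ and $\|w\|_{\ell^2}\le C\eps$. By Lemma~\ref{l:LLN} we may replace $Q_k$ by $2I$. By \eqref{e:A1} and \eqref{e:A2}, the brackets then converge to those of the corresponding martingales for $Z$. The expected sum of the fourth powers of the jumps is $O(\ga^2)$. So the finite-dimensional distributions of $\Zg$ converge to those of $Z$. The argument still applies after conditioning on time-zero events of probability bounded below, which gives the independence.

The same theorem applies to the martingale in \eqref{e:Zweak}, and the drift there has bounded moments. Hence $\ang{\Zg,\varphi}$ is tight for every test function $\varphi$. Lemma~\ref{l:Z} gives compact containment. By Jakubowski's criterion \cite{Ja}, these two facts imply tightness in $\mathcal D([0,T];\Cl{-\kappa})$.

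It remains to treat the Wick powers. Let $\tau>0$ be small. By Proposition~\ref{p:Wick} with $s=t$ and $s'=t-\tau$, the $L^2$ distance between $\ang{\Zg^{:\kb:},\psi}$ and
\begin{equation}\label{e:approx}
\iint\psi(t,x)\,H_\kb\big(P^\ga_\tau\Zg(t-\tau)(x),A_\ga(t)-A_\ga(\tau)\big)\,dx\,dt
\end{equation}
is at most $C\tau^c+o(1)$. By \eqref{e:A3}, Lemma~\ref{l:Z} and \eqref{e:Aga}, we may replace $P^\ga_\tau$ by $P_\tau$ and $A_\ga$ by $A$, at a cost $o(1)$. By the first bound of Lemma~\ref{l:Z}, we may also cut off the kernel of $P_\tau$ smoothly at a large distance, at a cost that is small uniformly in $\ga$. The result is a continuous functional of $\Zg$. The same approximations hold for $Z$, so the joint convergence follows.
\end{proof}

\section{The nonlinear process}\label{s:nonlinear}

\subsection{Local theory for the remainder equation}

This subsection is deterministic. Constants are uniform over homogeneous polynomials in a small neighbourhood of $\ff$, in which $x\cdot\ff(x)\le-c_0|x|^{2n}$.

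Fix $\nu\in(0,2/q)$, so that $\nu<b$ and $\nu<2/3$. Fix $\alpha\in(0,\nu/4]$ with
\begin{equation}\label{e:alpha}
\nu q/2+3\alpha<1 .
\end{equation}
Let $\tn\zeta_{I\times U}$ be the $L^{2/\alpha}(I)$ norm of $s\mapsto\max_\ab\|\zeta_\ab(s)\|_{-\alpha;U}$. The norm $|\cdot|_{s,U}$ is submultiplicative. For $\beta\in(0,1)$ and $0<s\le T$,
\begin{gather}
\|g\zeta\|_{-\beta;U}\le Cs^{-\beta/2}|g|_{s,U}\|\zeta\|_{-\beta;U},\label{e:product}\\
|P_sf|_{s,\R^2}\le Cs^{-\beta/2}\|f\|_{-\beta},\qquad\|\nabla P_sf\|_{C^\beta}\le Cs^{-1/2-\beta}\|f\|_{-\beta}.\label{e:heat}
\end{gather}
The bounds \eqref{e:heat} are the standard heat kernel estimates. To see \eqref{e:product}, split a test function at scale $\lambda>\sqrt s$ into pieces at scale $\sqrt s$. At scales below $\sqrt s$, its product with $g$ is again a test function, up to the factor $C|g|_{s,U}$. If $g$ has compact support in $U$, the left side of \eqref{e:product} may be replaced by $\|g\zeta\|_{-\beta}$.

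If $v$ solves \eqref{e:E} and $\lambda\le1$, we define its \emph{rescaling} by $\lambda$ at $(t,x)$ as
\[
w(s,y)=\lambda^bv(t+\lambda^2s,x+\lambda y).
\]
As $b+2=bq$, it solves \eqref{e:E} with $\zeta^\lambda_\ab=\lambda^{b(q-|\ab|)}\zeta_\ab(t+\lambda^2\cdot,x+\lambda\cdot)$. On corresponding domains,
\begin{equation}\label{e:scale}
\tn{\zeta^\lambda}\le\lambda^{b-2\alpha}\tn\zeta\le\lambda^{b/2}\tn\zeta .
\end{equation}
We write $\mathcal Q_\rho(t,x)=(t-\rho^2,t]\times B(x,\rho)$ and $\mathcal Q_\rho=\mathcal Q_\rho(0,0)$.

\begin{proposition}\label{p:interior}
Let $v$ solve \eqref{e:E} on $\mathcal Q_\rho(z)$, where $\rho\le1$ and $\rho^{b/2}\tn\zeta_{\mathcal Q_\rho(z)}\le1$. Then $|v(z)|+\rho|\nabla v(z)|\le C\rho^{-b}$.
\end{proposition}

\begin{proof}
By rescaling we may take $\rho=1$ and $z=0$. On the closure of $\mathcal Q_{1/2}$ put
\[
\mathcal A=\max\big(|v|^{1/b},|\nabla v|^{1/(b+1)}\big),\qquad\delta(t,x)=\tfrac12-\max(|x|,\sqrt{|t|}).
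\]
It suffices to bound $M=\max(\delta\mathcal A)$. Suppose that $M$ is large, and that it is attained at $z_1$. Then $\mathcal A\le2\mathcal A(z_1)$ on $\mathcal Q_{\delta(z_1)/2}(z_1)$. Rescale at $z_1$ by $\lambda=1/\mathcal A(z_1)\le1/M$. On $\mathcal Q_{M/2}$ we get
\[
|w|\le4,\qquad|\nabla w|\le4,\qquad\tn{\zeta^\lambda}\le M^{-b/2},\qquad\max(|w(0)|,|\nabla w(0)|)=1 .
\]

Let $1\le R\le M/4$, and let $\chi\in C^\infty_c(B_{2R})$ equal $1$ on $B_R$. Put
\[
w_1(s)=\int_{-R^2}^sP_{s-s'}\Big(\chi\sum_\ab w^\ab\zeta_\ab^\lambda\Big)(s')\,ds' .
\]
By \eqref{e:product} and \eqref{e:heat}, $|w_1|+|\nabla w_1|\le\eta:=C(R)M^{-b/2}$. Assume $\eta\le1$. Then $u=w-w_1$ is a classical solution of $(\partial_s-\Delta)u=\ff(w)$ on $\mathcal Q_R$. The function $U=|u|^2\le25$ satisfies
\[
(\partial_s-\Delta)U\le2u\cdot\ff(w)\le-2c_0U^n+C\eta .
\]
Define $\mu$ by $2c_0\mu^n=126R^{-2}+C\eta$, and let $\bar U=\mu+25(|y|^2-s)/R^2$. Then $\bar U\ge U$ on the parabolic boundary of $\mathcal Q_R$, and $(\partial_s-\Delta)(U-\bar U)<0$ wherever $U>\bar U$. By the maximum principle, $U\le\mu+50R^{-2}$ on $\mathcal Q_1$.

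The interior gradient estimate for the heat equation gives $|\nabla u(0)|\le C\sup_{\mathcal Q_1}(|u|+|\ff(w)|)$. If first $R$ and then $M$ are large enough, we obtain $|w(0)|+|\nabla w(0)|<1$. This is a contradiction, so $M\le C$.
\end{proof}

The next linear estimate localizes the problem at the price of a small factor.

\begin{lemma}\label{l:local}
Let $R\ge2$. Suppose that $\partial_sw=\Delta w+\mathcal Bw+f$ on $(0,1]\times B_R$, that $w$ and $\nabla w$ are continuous with $[w]_{1,B_R}<\infty$, and that $w(s)\to w_0$ in distributions as $s\to0$. Suppose also that
\[
\|\mathcal B(s)\|_{-\alpha;B_R}\le s^{-\nu(q-1)/2-\alpha/2}a_1(s),\qquad\|f(s)\|_{-\alpha;B_R}\le s^{-\nu q/2-\alpha}a_2(s),
\]
with $\|a_1\|_{L^{2/\alpha}}\le\Theta$. Then, with $C$ depending on $\Theta$ but not on $R$,
\[
[w]_{1,B_1}\le C\big(\|w_0\|_{-\nu;B_R}+\|a_2\|_{L^{2/\alpha}}+R^{-1}[w]_{1,B_R}\big).
\]
\end{lemma}

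\begin{proof}
Take $\chi\in C^\infty_c(B_R;[0,1])$ equal to $1$ on $B_1$, with $|\nabla\chi|+|\Delta\chi|\le C/R$. Then
\begin{equation}\label{e:cutoff}
(\partial_s-\Delta)(\chi w)=\chi(\partial_s-\Delta)w-2\nabla\chi\cdot\nabla w-w\Delta\chi .
\end{equation}
The last two terms are at most $CR^{-1}s^{-(1+\nu)/2}[w]_{1,B_R}$ in supremum norm. Put $\mathcal N(s)=s^{\nu/2}|\chi w(s)|_{s,\R^2}$, which is bounded. Duhamel's formula, \eqref{e:product} and \eqref{e:heat} give
\[
\mathcal N(t)\le C\big(\|w_0\|_{-\nu;B_R}+R^{-1}[w]_{1,B_R}\big)+C\int_0^tk(t,s)\big(a_1(s)\mathcal N(s)+a_2(s)\big)ds,
\]
where $k(t,s)=t^{(1+\nu)/2}(t-s)^{-(1+\alpha)/2}s^{-\nu q/2-\alpha}$. By \eqref{e:alpha}, $k(t,\cdot)$ is bounded in $L^{1/(1-\alpha)}(0,t)$, uniformly in $t\le1$. By H\"older's inequality the integral is at most $C\Theta\|\mathcal N\|_{L^{2/\alpha}(0,t)}+C\|a_2\|_{L^{2/\alpha}}$. Gronwall's lemma for $\mathcal N^{2/\alpha}$ completes the proof.
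\end{proof}

\begin{proposition}\label{p:initial}
Let $v$ solve \eqref{e:E} on $(0,T]\times B_{R+2}$ with datum $v_0$. If $\|v_0\|_{-\nu;B_{R+2}}+\tn\zeta_{(0,T)\times B_{R+2}}\le\Theta$, then $[v]_{T,B_R}\le C(\Theta,T)$.
\end{proposition}

\begin{proof}
Constants may depend on $\Theta$ and $T$. Fix $x_0\in B_R$, and work on $(0,T]\times B(x_0,1)$. Proposition~\ref{p:interior}, with $\rho$ a small multiple of $\sqrt t$, gives there
\begin{equation}\label{e:C1}
|v|+\sqrt t\,|\nabla v|\le C_1t^{-b/2}.
\end{equation}
Put $\mathcal N=t^{\nu/2}(|v|+\sqrt t\,|\nabla v|)$ and $\delta(x)=1-|x-x_0|$. It suffices to bound the finite number $M=\sup(\delta^{b-\nu}\mathcal N)$. Choose $(t_1,x_1)$ at which the values $\delta_1$ and $\mathcal N_1$ satisfy $\delta_1^{b-\nu}\mathcal N_1\ge M/2$. Then $\mathcal N\le4\mathcal N_1$ on $(0,T]\times B(x_1,\delta_1/2)$. Set
\[
\lambda=\sqrt{t_1},\qquad R_1=\delta_1/(2\lambda),\qquad\mu=\lambda^{b-\nu}\mathcal N_1 .
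\]
By \eqref{e:C1}, $\mu\le C_1$, and so $M\le2C_1(2R_1)^{b-\nu}$. We may therefore assume that $R_1$ exceeds any given constant. In particular $\lambda\le1$.

The rescaling $w$ by $\lambda$ at $(0,x_1)$ satisfies $\mu\le[w]_{1,B_1}\le[w]_{1,B_{R_1}}\le4\mu$. Its datum and the coefficients $\zeta^\lambda$ have norms at most $\lambda^{b-\nu}\Theta$. Apply Lemma~\ref{l:local} with $\mathcal B=D\ff(w)/q$ and $f=\sum_\ab w^\ab\zeta^\lambda_\ab$, which is possible by \eqref{e:product} and $\mu\le C_1$. We get
\[
\mu\le C\lambda^{b-\nu}+CR_1^{-1}\mu .
\]
For $R_1\ge2C$ this gives $\mathcal N_1\le2C$, and hence $M\le4C$.
\end{proof}

Uniqueness needs a growth condition on the noise only:
\begin{equation}\label{e:growth}
\sup_{R\ge1}R^{-a}\tn\zeta_{(0,T)\times B_R}<\infty\qquad\text{for every }a>0 .
\end{equation}

\begin{proposition}\label{p:unique}
Under \eqref{e:growth}, two solutions $v,\tilde v$ of \eqref{e:E} on $(0,T]\times\R^2$ with the same datum are equal.
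\end{proposition}

\begin{proof}
Let $D=v-\tilde v$, with $D(0)=0$.

\emph{One step.} Let $\lambda\le1$ and $0\le t\le T-\lambda^2$. Suppose that the rescalings $w,\tilde w$ by $\lambda$ at $(t,0)$ satisfy
\begin{equation}\label{e:good}
[w]_{1,B_{S/\lambda}}+[\tilde w]_{1,B_{S/\lambda}}\le C_2,\qquad\tn{\zeta^\lambda}_{(0,1)\times B_{S/\lambda}}\le1,
\end{equation}
where $C_2\ge1$ is a fixed constant. Then $w-\tilde w$ solves the equation of Lemma~\ref{l:local} with $f=0$. Here $\mathcal B$ is the derivative of the nonlinearity, averaged over the segment from $\tilde w$ to $w$. By \eqref{e:product}, it satisfies the hypothesis of the lemma with $\Theta=C(C_2)$.

Apply the lemma around each point, with a large fixed radius $R_0$. For $S'+R_0\le S/\lambda$ we get
\[
[w-\tilde w]_{1,B_{S'}}\le C\lambda^b\sup_{B_S}|D(t)|+\tfrac12[w-\tilde w]_{1,B_{S'+R_0}} .
\]
Iterate this $\lfloor\delta/(\lambda R_0)\rfloor$ times, where $0<\delta<S$. With a fixed $C_3\ge1$ we obtain
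\begin{equation}\label{e:step}
\sup_{B_{S-\delta}}|D(t+\lambda^2)|\le C_3\sup_{B_S}|D(t)|+C_3\lambda^{-b}e^{-c\delta/\lambda}.
\end{equation}

\emph{Small times.} For $t=0$ and fixed $S$, condition \eqref{e:good} holds for all small $\lambda$, because $[w]_{1,B_{S/\lambda}}\le\lambda^{b-\nu}[v]_{T,B_S}$. By \eqref{e:step}, on each ball $D(t)$ tends to zero faster than any power of $t$.

\emph{Iteration.} Fix $t_0\in(0,T]$. Let $R$ be large and $\rho=R^{-1/10}$. By \eqref{e:growth}, $\rho^{b/2}\tn\zeta_{(0,T)\times B_{2R+1}}\le1$. By Proposition~\ref{p:interior}, for a suitable $C_2$, condition \eqref{e:good} holds whenever $S\le2R$ and $\lambda^2\le\min(t,\rho^2)$. Define
\[
\lambda_i^2=\min(t_i/2,\rho^2),\qquad t_{i+1}=t_i-\lambda_i^2,\qquad\delta_i=\sqrt{R\lambda_i}.
\]
We have $\lambda_i=\rho$ for at most $TR^{1/5}$ indices, and after these $\lambda_i$ decreases geometrically with ratio $2^{-1/2}$. Hence, for large $R$,
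\[
\sum_i\sqrt{\lambda_i}\le CR^{1/5},\qquad\sum_i\delta_i\le R,\qquad C_3^{\,i+1}\le e^{CR^{1/5}}\lambda_i^{-C}.
\]
Applying \eqref{e:step} on the intervals $[t_{i+1},t_i]$ for $i<J$,
\[
\sup_{B_R}|D(t_0)|\le C_3^J\sup_{B_{2R}}|D(t_J)|+e^{CR^{1/5}}\sum_i\lambda_i^{-C-b}e^{-c\sqrt{R/\lambda_i}} .
\]
The first term tends to zero as $J\to\infty$, by the bound for small times and since eventually $t_J=2\lambda_J^2$. As $2\sqrt{R/\lambda_i}\ge\sqrt R+\lambda_i^{-1/2}$, the second term is at most $CR^{1/5}e^{CR^{1/5}-c\sqrt R/2}$. Letting $R\to\infty$ gives $D(t_0)=0$.
\end{proof}

\begin{proposition}\label{p:stable}
Let $t_j\to0$ and $\ff_j\to\ff$. Let $v_j$ solve \eqref{e:E} with coefficients $(\ff_j,\zeta_j)$ on $[t_j,T]\times\R^2$. Suppose that
\begin{itemize}
\item $v_j(t_j)\to v_0$ in $\Cl{-\nu}$;
\item $\sup_j\tn{\zeta_j}_{(t_j,T)\times B_R}<\infty$ for every $R$;
\item $\zeta_j\to\zeta$ in distributions on $(0,T)\times\R^2$, and $\zeta$ satisfies \eqref{e:growth}.
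\end{itemize}
Then \eqref{e:E} has a unique solution $v$ with datum $v_0$, and $v\in C([0,T];\Cl{-\nu})$. Moreover $\sup_{t_j\le t\le T}\|v_j(t)-v(t)\|_{-\nu;B_R}\to0$ for every $R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:initial}, $[v_j(t_j+\cdot)]_{T-t_j,B_R}$ is bounded in $j$ for every $R$. Let $\chi\in C_c^\infty(\R^2)$. By \eqref{e:cutoff} and \eqref{e:product},
\[
\|(\partial_t-\Delta)(\chi v_j)(t_j+s)\|_{-\alpha}\le s^{-\nu q/2-\alpha}a_j(s)+Cs^{-(1+\nu)/2},
\]
with $a_j$ bounded in $L^{2/\alpha}$. We draw two conclusions from Duhamel's formula. First, since $P_s$ is a contraction for $\|\cdot\|_{-\alpha}$,
\begin{equation}\label{e:short}
\|\chi v_j(t_j+s)-P_s(\chi v_j(t_j))\|_{-\nu}\le Cs^\alpha .
\end{equation}
Second, by \eqref{e:heat}, $\chi v_j(t)$ is bounded in $C^{1+\alpha}$ for $t\in[\tau,T]$ and large $j$, for each $\tau>0$.

By the equation, the pairings of $v_j$ with a test function are equicontinuous on $[\tau,T]$. So every subsequence has a further subsequence along which $v_j$ and $\nabla v_j$ converge locally uniformly on $(0,T]\times\R^2$. Call the limit $v$. For a space-time test function $\psi$, the functions $\psi v_j^\ab$ converge to $\psi v^\ab$ uniformly, together with their gradients. Approximating $\psi v^\ab$ by smooth functions and using the bound on $\zeta_j$, we can pass to the limit in the equation.

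The bound on $[\,\cdot\,]$ and the estimate \eqref{e:short} also pass to the limit. Since $P_s(\chi v_0)\to\chi v_0$ for $\|\cdot\|_{-\nu}$ as $s\to0$, the solution $v$ has datum $v_0$ and is continuous at time zero. By Proposition~\ref{p:unique}, it does not depend on the subsequence. Finally, \eqref{e:short} makes the convergence uniform near the initial time.
\end{proof}

\subsection{The Da Prato--Debussche decomposition}

Put $v_\ga=\Xg-\Zg$. By \eqref{e:Xeq}, for $t\ge\tg/2$,
\[
v_\ga(t)=P^\ga_{t-\tg/2}\,v_\ga(\tg/2)+\int_{\tg/2}^tP^\ga_{t-s}KF_\ga(\Xg(s))\,ds .
\]
We define $\bar v_\ga$ by the same formula with the heat semigroup:
\[
\bar v_\ga(t)=P_{t-\tg/2}\,v_\ga(\tg/2)+\int_{\tg/2}^tP_{t-s}F_\ga(\Xg(s))\,ds .
\]
The functions $\bar v_\ga$ and $\nabla\bar v_\ga$ are continuous on $[\tg,T]\times\R^2$.

\begin{lemma}\label{l:reduce}
On $[\tg,T]\times\R^2$,
\begin{equation}\label{e:vbar}
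\partial_t\bar v_\ga=\Delta\bar v_\ga+\sum_{|\kb|\le q}\frac1{\kb!}\big(\partial^\kb e^{A_\ga(t)\Delta_X/2}\pp_\ga\big)(\bar v_\ga)\,\Zg^{:\kb:}+\mathrm{Err}_\ga ,
\end{equation}
and $\sup_{[\tg,T]\times B_R}\big(|\bar v_\ga-v_\ga|+|\mathrm{Err}_\ga|\big)\preceq\ga^{1/2}$ for every fixed $R$.
\end{lemma}

\begin{proof}
By \eqref{e:hermite}, the equation holds with $\mathrm{Err}_\ga=F_\ga(\Xg)-\tilde\pp_\ga(\bar v_\ga+\Zg)$. By Lemma~\ref{l:Z} and \eqref{e:crude},
\[
\sup_{\tg/2\le t\le T}\big(|\Xg(t,x)|+|\Zg(t,x)|\big)\preceq\tg^{-b/2}.
\]
Now use \eqref{e:F}, \eqref{e:union}, and \eqref{e:A3} with $a$ arbitrarily close to $1$. Since $\ell\le C\ga$, $b\le1$ and $bq\le3$,
\[
\sup_{[\tg,T]\times B_R}|\bar v_\ga-v_\ga|\preceq\ga\tg^{-1/2}\tg^{-b/2}+\ga\tg^{-bq/2}\le2\ga\tg^{-3/2}.
\]
We have $|D\tilde\pp_\ga(X)|\le C(|X|+\lga)^{q-1}$ and $b(q-1)=2$. So \eqref{e:F} gives
\[
\sup_{[\tg,T]\times B_R}|\mathrm{Err}_\ga|\preceq\ga\tg^{-b(q+1)/2}+\tg^{-1}\ga\tg^{-3/2}\le2\ga^{1/2}.\qedhere
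\]
\end{proof}

Equation \eqref{e:vbar} has the form \eqref{e:E}, with leading part $\ff_\ga$ and coefficients that we call $\zeta_\ga$. Apart from $\mathrm{Err}_\ga$, these are linear combinations of the fields $A_\ga(t)^j\Zg^{:\kb:}(t)$, with convergent scalar coefficients. By Theorem~\ref{t:linear} and \eqref{e:Aga}, the norms $\tn{\zeta_\ga}_{(\tg,T)\times B_R}$ are tight. For the same reasons, the pairings of $\zeta_\ga$ with test functions converge in law, jointly with $\Zg$, to those of the coefficients $\zeta$ of \eqref{e:remainder}.

By \eqref{e:Wickbound}, $\E\tn\zeta^p_{(0,T)\times B_R}\le C_pR^2$ for all large $p$. The Borel--Cantelli lemma along $R=2^j$ shows that $\zeta$ satisfies \eqref{e:growth} almost surely.

It remains to control the initial layer.

\begin{lemma}\label{l:layer}
Assume (I1) with $\nu<2/q$. Then $\sup_{t\le\tg}\|v_\ga(t)-\Xg(0)\|_{-\nu;B_R}\to0$ in probability for every $R$.
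\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^2;[0,1])$ equal to $1$ on $B_{R+2}$. Let $Y^0$ be the step function that agrees with $\chi\Xg(0)$ on $\eps\Z^2$, and let $Y(t)=P^\ga_tY^0$. By (I1), $\|Y^0-\chi\Xg(0)\|_{L^\infty}\to0$ and $\ell^2\|Y^0\|_{L^\infty}^q\to0$ in probability. In particular $Y^0\to\chi X^0$ in law for $\|\cdot\|_{-\nu}$.

Apply \eqref{e:heat}, and \eqref{e:A3} with $aq=q-\frac12$. As $aq>2$ and $\ga^{aq}\le C\ell^2$,
\[
\int_0^{\tg}\|Y(s)\|_{L^\infty}^q\,ds\le C\tg^{1-\nu q/2}\|Y^0\|^q_{-\nu}+C\ell^2\|Y^0\|_{L^\infty}^q\longrightarrow0
\]
in probability. Now use Lemma~\ref{l:comparison} with $y=0$. The function $u=v_\ga-Y$ satisfies $|u(0)|\le r_0\ga^{-1}\mathbf 1_{B_{R+1}^c}$. By \eqref{e:A1}, $P^\ga_t|u(0)|\le C\ga^{-1}e^{-c/\sqrt{\tg}}$ on $[0,\tg]\times B_R$. The contribution of $|\Zg|+\lga$ is $\preceq\tg$, uniformly on this set. Hence $\sup_{[0,\tg]\times B_R}|u|\to0$ in probability.

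Finally, $P_t^\ga$ is a contraction for $\|\cdot\|_{-\nu}$, and $\|P^\ga_tf-f\|_{L^\infty}\le Ct\|D^2f\|_{L^\infty}$. Since $\chi X^0$ is a limit of test functions for $\|\cdot\|_{-\nu}$, it follows that $\sup_{t\le\tg}\|Y(t)-Y^0\|_{-\nu}\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Corollary~\ref{c:crude} it suffices to treat the truncated dynamic, which also satisfies (I1). Consider the following countable family of random variables:
\begin{itemize}
\item $\Xg(0)$, $\Zg$, and the pairings of $\zeta_\ga$ with a countable dense set of test functions;
\item for $R\in\N$, the norms $\tn{\zeta_\ga}_{(\tg,T)\times B_R}$ and the errors in Lemmas~\ref{l:reduce} and~\ref{l:layer}.
\end{itemize}
The family is tight, so every sequence $\ga\to0$ has a subsequence along which it converges in law. By Skorokhod's representation theorem we may couple the dynamics so that it converges almost surely. By Theorem~\ref{t:linear}, the limit $(X^0,Z,\zeta)$ has the required law.

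Almost surely, Proposition~\ref{p:stable} applies to $\bar v_\ga$ with $v_0=X^0$. So \eqref{e:remainder} has a unique solution $v$ with datum $X^0$. Together with Lemmas~\ref{l:reduce} and~\ref{l:layer}, the proposition gives $v_\ga\to v$ in $\Cl{-\nu}$, uniformly on $[0,T]$. Hence $\Xg\to Z+v$.

By uniqueness, two copies of $v$ that are conditionally independent given $(X^0,Z)$ coincide. So $v$ is a measurable function of $(X^0,Z)$, and the law of the limit does not depend on the subsequence. Since $T$ is arbitrary, the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:infinity}]
Assumptions (I2) and (I3) hold at every time, and Lemma~\ref{l:reduce} and the tightness of $\tn{\zeta_\ga}$ do not use (I1). By Proposition~\ref{p:interior}, $\sup_{B_R}|\bar v_\ga(t)|$ is tight for fixed $t>0$ and $R$. With Lemmas~\ref{l:reduce} and~\ref{l:Z}, this shows that $\Xg(t)$ is tight in $\Cl{-\nu}$.

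By \eqref{e:crude}, $\sup_{B_R}|\Xg(t)|\preceq1$. So the configuration at time $t$ satisfies (I1) along any sequence for which $\Xg(t)$ converges in law. The Markov property and Theorem~\ref{t:main} give the convergence of $\Xg(t+\cdot)$. Under a Gibbs state the process is stationary, and hence so is its limit.
\end{proof}

\subsection{Optimality of the regularity}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Fix a unit vector $e\in\R^m$. Let $I=\{j\in\N:\ga^{-1/5}\le2^j\le\ga^{-1/4}\}$, so that $|I|\asymp\lga$. Put
\[
\phi_0(x)=|I|^{-1/q}\sum_{j\in I}4^{j/q}\cos(2^jx_1).
\]
Then $|\phi_0|\le C\ga^{-1/(2q)}\le C\ga^{-1/6}$ and $|\nabla\phi_0|\le C\ga^{-5/12}$. The pairing of $\cos(2^jx_1)$ with a test function at scale $\lambda$ is $O(\min(1,2^{-j}\lambda^{-1}))$. Hence $\|\phi_0\|_{-2/q}\le C|I|^{-1/q}\to0$. Below, trigonometric polynomials are sampled on $\eps\Z^2$ and regarded as step functions. This changes $\phi_0$ by $o(1)$ uniformly.

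\emph{The initial condition.} Let the initial spins be independent, with $\sigma_k(0)$ of law $p^{\ga\phi_0(\eps k)e}$. Then (I2) holds. By \eqref{e:Psi},
\[
\Xg(0)=\phi_0e+\mathcal W+\mathcal E,\qquad\mathcal W=\sum_kg_0(\cdot,k)\big(\sigma_k(0)-\E\sigma_k(0)\big),\qquad\mathcal E\preceq\ga^{1/2}.
\]
For a $\lambda$-bump $\varphi$, the Marcinkiewicz--Zygmund inequality gives $\|\ang{\mathcal W,\varphi}\|_p\le C\min(1,\ell/\lambda)$. So $\mathcal W\preceq1$, and $\mathcal W\to0$ in $\Cl{-2/q}$ by \eqref{e:wavelet}. Thus (I3) holds, and (I1) holds with $\nu=2/q$ and $X^0=0$. The truncation changes $\Xg(0)$ by at most $C\ga|\Xg(0)|^2\preceq\ga^{2/3}$, which we include in $\mathcal E$.

\emph{The initial layer.} By \eqref{e:symbol}, for $|\omega|\le1/\ell$ the function $\cos(\omega x_1)$ is an eigenfunction of $-\Delta_\ga$, with eigenvalue comparable to $\omega^2$. Let $\phi_s=P^\ga_s\phi_0$. This is a cosine polynomial with nonnegative coefficients, whose sum is
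\[
\|\phi_s\|_{L^\infty}\le C|I|^{-1/q}\min\big(s^{-1/q},\ga^{-1/(2q)}\big)\exp(-cs\ga^{-2/5}).
\]
In particular $\int_0^\infty\|\phi_s\|_{L^\infty}^q\,ds\le C$. Lemma~\ref{l:comparison}, with $Y^0=\Xg(0)$ and $y=0$, now gives $\Xg(s)-\phi_se\preceq1$. By \eqref{e:F} and $\ga\|\phi_s\|^2_{L^\infty}\le1$,
\[
F_\ga(\Xg(s))-\phi_s^q\,\ff_\ga(e)\preceq(1+\|\phi_s\|_{L^\infty})^{q-1}\le Cs^{-1+1/q}.
\]
Moreover $P^\ga_{\tg}\mathcal W\preceq\ell\tg^{-1/2}$, by the Marcinkiewicz--Zygmund inequality and \eqref{e:A1}. Duhamel's formula for $v_\ga$ therefore gives
\[
v_\ga(\tg)-\ff_\ga(e)\int_0^{\tg}P^\ga_{\tg-s}K\phi_s^q\,ds\preceq\ga^c .
\]

The nonzero frequencies of $\phi_s^q$ lie between $\ga^{-1/5}$ and $q\ga^{-1/4}$. For $s\le\tg/2$ they are damped by the factor $\exp(-c\ga^{-1/5})$, and for $s\ge\tg/2$ the function $\phi_s$ is itself that small. So the integral is $\mu_\ga+o(1)$ uniformly in space, where $\mu_\ga\le C$ is the integral over $[0,\tg]$ of the constant term of $\phi_s^q$.

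Since $q-1\ge2$ is even, $\cos^{q-1}(2^jx_1)\cos(2^{j+1}x_1)$ has a positive mean that does not depend on $j$. All terms in the expansion of $\phi_s^q$ have nonnegative mean. Hence
\[
\mu_\ga\ge\frac c{|I|}\sum_{j,\,j+1\in I}\int_0^{\tg}4^je^{-Cs4^j}\,ds\ge c' >0 .
\]
Along a subsequence $\mu_\ga\to\mu>0$, and then $v_\ga(\tg)\to\mu\ff(e)$ locally uniformly, in probability. By (M2), $\mu\ff(e)\ne0$. The proof of Theorem~\ref{t:main}, run from time $\tg$ with any exponent below $2/q$ and with $v_0=\mu\ff(e)$, gives the claim.
\end{proof}

\appendix
\section{Estimates on the kernels and the semigroup}

Related estimates on the torus are in \cite[Sec.~8]{MW}. Put $\mathsf e_t=\min(1,\ga+\ell t^{-1/2})$.

\begin{lemma}
For $0<t\le T$, $\rho>0$ and $x,y\in\R^2$,
\begin{gather}
P^\ga_t\mathbf 1_{B(x,\rho)^c}(x)\le Ce^{-c\rho/\sqrt{t+\ell^2}},\qquad
G_t(x,y)\le\frac C{t+\ell^2}\,e^{-c|x-y|/\sqrt{t+\ell^2}},\label{e:A1}\\
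|G_t(x,y)-P_t(x-y)|\le Ct^{-1}\mathsf e_t .\label{e:A2}
\end{gather}
If $a\in(0,1)$ and $f$ is a step function with $|f(y)|\le1+|x-y|$ for all $y$, then
\begin{equation}\label{e:A3}
|(P^\ga_tK-P_t)f(x)|+|(P^\ga_t-P_t)f(x)|\le C_a\,\mathsf e_t^{\,a}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat K(\omega)=\sum_k\kappa_\ga(k)\cos(\eps k\cdot\omega)$ for $\omega\in[-\pi/\eps,\pi/\eps]^2$. We claim that
\begin{equation}\label{e:symbol}
1-\hat K\ge c\min(|\ell\omega|^2,1),\qquad\big|1-\hat K-|\ell\omega|^2\big|\le C\big(\ga|\ell\omega|^2+|\ell\omega|^4\big).
\end{equation}
Riemann sums give $\sum_k\kappa_\ga(k)\ga^2k_ik_j=2\delta_{ij}+O(\ga)$. This proves the second bound, and also the first for $|\ell\omega|\le1$. Summation by parts gives $|\hat K|\le C/|\ell\omega|$, which covers large $|\ell\omega|$. In between, $\hat K$ is uniformly close to $\hat{\mathfrak K}(\ell\omega)<1$.

Put $\tau=t/\ell^2$. The symbol of $G_t$ is $\hat Ke^{-\tau(1-\hat K)}$. For $|\ell\omega|\ge1$ it differs from $e^{-\tau}\hat K$ by at most $\tau\hat K^2e^{-c\tau}$. We have $G_0\le C\ell^{-2}$, and $\int\hat K^2\,d\omega\le C\ell^{-2}$ by Plancherel. So, for $x\in\eps\Z^2$,
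\[
G_t(x,0)=(2\pi)^{-2}\int_{|\omega|\le1/\ell}\hat Ke^{-\tau(1-\hat K)}e^{i\omega\cdot x}\,d\omega+O(\ell^{-2}e^{-c\tau}).
\]
This gives $G_t\le C(t+\ell^2)^{-1}$. By \eqref{e:symbol}, the symbol in the integral differs from $e^{-t|\omega|^2}$ by at most
\[
C\big(\ell^2|\omega|^2+t\ga|\omega|^2+t\ell^2|\omega|^4\big)e^{-ct|\omega|^2}.
\]
Integrating, and rounding $x$ and $y$ to the lattice at a cost $C\eps t^{-3/2}$, we get \eqref{e:A2} for $t\ge\ell^2$. For $t<\ell^2$ both kernels are at most $C/t$.

The operator $P_t^\ga$ is convolution with a compound Poisson law $\mu_t$. Since $\kappa_\ga$ is even, $\int e^{\lambda x_i}\mu_t(dx)\le e^{Ct\lambda^2}$ for $|\lambda|\le1/\ell$. The choice $|\lambda|=(t+\ell^2)^{-1/2}$ gives the first bound in \eqref{e:A1}. For the second, write $P^\ga_tK=P^\ga_{t/2}KP^\ga_{t/2}$. One of the two outer factors must cover a distance of at least $|x-y|/2-C\ell$, and the other two factors together have kernel $G_{t/2}\le C(t+\ell^2)^{-1}$.

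In \eqref{e:A3} we may assume $t\ge\ell^2$. Use \eqref{e:A2} for $|x-y|\le\rho\sqrt t$ and the tail bounds elsewhere. For $\rho\ge1$ this bounds the first term by $C(\mathsf e_t\rho^3+e^{-c\rho})$, and we take $\rho=C\log(2/\mathsf e_t)$. For the second term, let $J$ be a Poisson variable of mean $\tau$. Then
\[
(P^\ga_tK-P^\ga_t)f(x)=\E\big[(J/\tau-1)K^Jf(x)\big],\qquad|K^Jf(x)|\le1+3\ell\sqrt J .
\]
By the Cauchy--Schwarz inequality, this difference is $O(\tau^{-1/2})=O(\mathsf e_t)$.
\end{proof}

\end{document}
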